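\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\cb{\mathbf{c}}
\def\d{\mathbf{d}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}

\title{Continuation of ${}_{p+1}F_p(1)$ in Parameters:\\ A Short Proof via Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of \c{C}etinkaya, Karp and Prilepkina that continues ${}_{p+1}F_p(1)$ analytically in its parameters, including its full domain of convergence. The known derivation depends on N{\o}rlund's solution of the connection problem for the hypergeometric equation of order $p+1$. We obtain the formula instead by summing the residues of one periodic function over a period and applying beta integrals to Gauss's connection formula for ${}_2F_1$. Convergence follows from a direct bound for finite differences.
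\end{abstract}

\noindent\emph{Key words:} generalized hypergeometric function; unit argument; analytic continuation; bilateral series; hypergeometric polynomials

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 33C20; 33C05

\section{Introduction and preliminaries}

For $p\ge1$, $\a\in\C^{p+1}$ and $\b\in\C^p$ we consider the generalized hypergeometric series at unity together with its parametric excess,
\begin{gather*}
\frac{1}{\Gamma(\b)}\,{}_{p+1}F_p\!\left(\begin{matrix}\a\\ \b\end{matrix}\right)
=\sum_{m=0}^\infty\frac{(\a)_m}{\Gamma(\b+m)\,m!},\qquad
\nu=\sum_{j=1}^{p}b_j-\sum_{i=1}^{p+1}a_i,
\end{gather*}
see \cite[Section~2.1]{AAR}, \cite[Section~16.2]{NIST}. The series converges and is holomorphic in $(\a,\b)$ when $\Re(\nu)>0$. Our notation is that of \cite{CKP}. An argument equal to $1$ is not displayed. The symbols $\Gamma(\a)$, $(\a)_m$ and $\sin(\pi\a)$ are products over the components, while shifts and inequalities apply to each component. The vectors $\b_{[k]}$ and $\a_{[1,2]}$ are obtained by deleting the indicated entries.

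Among the results of \c{C}etinkaya, Karp and Prilepkina \cite{CKP}, the one singled out as new in their abstract is a continuation of this series beyond $\Re(\nu)>0$. It reads \cite[Theorem~3.1]{CKP}
\begin{gather}\label{eq:main}
\frac{\Gamma\big(\a_{[1,2]}\big)}{\Gamma(\b)}\,{}_{p+1}F_p\!\left(\begin{matrix}\a\\ \b\end{matrix}\right)
=\frac{\pi}{\sin(\pi\nu)}\sum_{k=1}^{p}\frac{\Gamma\big(b_k-\b_{[k]}\big)}{\Gamma(b_k-\a)}\,S_k,
\end{gather}
where the series
\begin{gather}\label{eq:Sk}
S_k=\sum_{n=0}^{\infty}w_{k,n}\,
{}_{p}F_{p-1}\!\left(\begin{matrix}-n,1-b_k+\a_{[1,2]}\\ 1-b_k+\b_{[k]}\end{matrix}\right),\qquad
w_{k,n}=\frac{(1-b_k+a_1)_n(1-b_k+a_2)_n}{\Gamma(1-b_k+a_1+a_2+n)\,n!},
\end{gather}
converge for $\Re\big(\a_{[1,2]}\big)>0$.

The derivation in \cite{CKP} combines results quoted from Karp and Prilepkina \cite{KP}, which in turn rest on N{\o}rlund's memoir \cite{Norlund}. One needs a fundamental system at $z=1$ for the hypergeometric equation of order $p+1$, consisting of a singular solution $G^{p+1,0}_{p+1,p+1}$ and $p$ regular solutions $G^{2,p+1}_{p+1,p+1}$. One also needs the behavior of the singular solution at $z=1$, the connection formula \cite[(5.40)]{Norlund}, and the Taylor coefficients \cite[(5.35)]{Norlund} of the regular solutions with their convergence conditions. Accounts of this theory are given in \cite[Section~2]{KP} and by Scheidegger \cite{Scheidegger}, and other treatments of the connection problem in \cite{Adachi,Buhring,MN}. We know of no other proof of \eqref{eq:main}.

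The idea of the present proof is that $\sin(\pi\nu)$ and the sum over $k$ are the two sides of the residue theorem for a periodic function: the former comes from its limits at $\pm{\rm i}\infty$, the latter from its $p$ poles in a period. None of the theory just listed is then required. Besides the beta integral and the reflection formula $\Gamma(s)\Gamma(1-s)=\pi/\sin(\pi s)$, we use two textbook facts about special functions. The first is the consequence of Stirling's formula \cite[Section~5.11]{NIST}
\begin{gather}\label{eq:Stirling}
\frac{\Gamma(s+\alpha)}{\Gamma(s+\beta)}=O\big(|s|^{\Re(\alpha-\beta)}\big),\qquad s\to\infty,\quad |\arg s|\le 3\pi/4,
\end{gather}
which is uniform for bounded $\alpha$, $\beta$. The second is Gauss's formula \cite[Theorem~2.3.2]{AAR}
\begin{align}
\frac{1}{\Gamma(C)}\,{}_2F_1(A,B;C;1-z)
={}&\frac{\Gamma(-x)}{\Gamma(C-A)\Gamma(C-B)}\,{}_2F_1(A,B;1+x;z)\nonumber\\
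&+\frac{\Gamma(x)\,z^{-x}}{\Gamma(A)\Gamma(B)}\,{}_2F_1(C-A,C-B;1-x;z),\label{eq:Gauss}
\end{align}
valid for $0<z<1$ and $x=A+B-C\notin\Z$.

We proceed in three steps. Section~\ref{s2} contains the residue computation, which writes ${}_{p+1}F_p(1)$ as a combination of $p$ differences. In Section~\ref{s3} these differences are identified with the series $S_k$, and the terms of $S_k$ are bounded. Section~\ref{s4} deduces \eqref{eq:main}, stated precisely as Theorem~\ref{th:main}, and relates each step to earlier work.

\section{Residues of a periodic function}\label{s2}

It will suffice to verify \eqref{eq:main} for real parameters satisfying
\begin{gather}\label{eq:range}
\a>0,\qquad a_1+\dots+a_{p+1}<b_1<b_2<\dots<b_p<1.
\end{gather}
In particular, $\nu>0$. Define
\begin{gather*}
\phi(s)=\frac{\Gamma(\a+s)}{\Gamma(1+s)\Gamma(\b+s)},\qquad
\Phi(x)=\sum_{m=0}^\infty\phi(x+m),\quad x\ge0.
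\end{gather*}
The series converges because $\phi(s)=O\big(|s|^{-1-\nu}\big)$ in $\Re(s)\ge0$ by \eqref{eq:Stirling}. The left-hand side of \eqref{eq:main} equals $\Phi(0)/[\Gamma(a_1)\Gamma(a_2)]$.

\begin{Lemma}\label{lm:period}
Under conditions \eqref{eq:range},
\begin{gather}\label{eq:period}
\sin(\pi\nu)\,\Phi(0)=\sum_{k=1}^p\frac{\sin(\pi(b_k-\a))}{\sin\big(\pi\big(b_k-\b_{[k]}\big)\big)}\cdot
\frac{\Phi(0)-\Phi(1-b_k)}{\sin(\pi b_k)}.
\end{gather}
\end{Lemma}

\begin{proof}
The function
\begin{gather*}
T(s)=\frac{\sin(\pi(\a+s))}{\sin(\pi s)\sin(\pi(\b+s))}
\end{gather*}
has period $1$ and tends uniformly to ${\rm e}^{\pm{\rm i}\pi\nu}$ as $\Im(s)\to\pm\infty$. Its poles are simple and lie at $0,1-b_1,\dots,1-b_p$ modulo $1$. By the reflection formula,
\begin{gather*}
T(s)\phi(s)=-\frac{\Gamma(-s)\Gamma(1-\b-s)}{\Gamma(1-\a-s)}.
\end{gather*}
Apply \eqref{eq:Stirling} to the left-hand side when $\Re(s)\ge0$ and to the right-hand side when $\Re(s)\le0$. This gives $T(s)\phi(s)=O\big(|s|^{-1-\nu}\big)$ for $s$ bounded away from the poles of $T$. Hence
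\begin{gather*}
E(s)=\Phi(0)T(s)-\sum_{m\in\Z}T(s+m)\phi(s+m)
\end{gather*}
converges locally uniformly off these poles, has period $1$, and tends uniformly to $\Phi(0){\rm e}^{\pm{\rm i}\pi\nu}$ as $\Im(s)\to\pm\infty$.

Let $x\in\{0,1-b_1,\dots,1-b_p\}$. By \eqref{eq:range}, $\phi$ is regular at every point $x+m$, $m\in\Z$, and it vanishes there if $m<0$. Consequently
\begin{gather*}
\res_{s=x}E(s)=\big(\Phi(0)-\Phi(x)\big)\res_{s=x}T(s),\qquad
\res_{s=1-b_k}T(s)=-\frac{\sin(\pi(b_k-\a))}{\pi\sin(\pi b_k)\sin\big(\pi\big(b_k-\b_{[k]}\big)\big)}.
\end{gather*}
Now integrate $E$ around the rectangle $-b_1/2\le\Re(s)\le1-b_1/2$, $|\Im(s)|\le Y$, and let $Y\to\infty$. The vertical sides cancel, and the horizontal sides give $-2{\rm i}\sin(\pi\nu)\Phi(0)$. Equating this to $2\pi{\rm i}$ times the sum of the residues yields \eqref{eq:period}.
\end{proof}

\section{Series of hypergeometric polynomials}\label{s3}

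Each difference in \eqref{eq:period} is an average of Gauss's formula \eqref{eq:Gauss}.

\begin{Lemma}\label{lm:average}
Suppose $p\ge2$ and conditions \eqref{eq:range} hold. Then for $k=1,\dots,p$
\begin{gather}\label{eq:average}
\frac{\Phi(0)-\Phi(1-b_k)}{\sin(\pi b_k)}
=\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(1-b_k+\a)}{\pi\,\Gamma\big(1-b_k+\b_{[k]}\big)}\,S_k.
\end{gather}
\end{Lemma}

\begin{proof}
Put $x=1-b_k$, $\cb=\a_{[1,2]}$, $\d=\b_{[k]}$, and factor $\phi=uf$ with
\begin{gather*}
u(s)=\frac{\Gamma(a_1+s)\Gamma(a_2+s)}{\Gamma(1+s)\Gamma(b_k+s)},\qquad
f(s)=\frac{\Gamma(\cb+s)}{\Gamma(\d+s)}.
\end{gather*}
Take $A=x+a_1$, $B=x+a_2$, $C=x+a_1+a_2$ in \eqref{eq:Gauss} and multiply by $\kappa z^x$, where $\kappa=\Gamma(a_1)\Gamma(a_2)\Gamma(A)\Gamma(B)$. Since $\Gamma(x)\Gamma(1-x)=-\Gamma(-x)\Gamma(1+x)=\pi/\sin(\pi b_k)$, the result is
\begin{gather}\label{eq:Gauss2}
\kappa\sum_{n=0}^\infty w_{k,n}\,z^x(1-z)^n
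=\frac{\pi}{\sin(\pi b_k)}\Bigg(\sum_{m=0}^\infty u(m)z^m-\sum_{m=0}^\infty u(x+m)z^{x+m}\Bigg).
\end{gather}
As $d_i>c_i>0$, the beta integral gives for $s\ge0$
\begin{gather*}
f(s)=\int_{(0,1)^{p-1}}z^s\,{\rm d}\mu,\qquad z=t_1\cdots t_{p-1},\qquad
{\rm d}\mu=\prod_{i=1}^{p-1}\frac{t_i^{c_i-1}(1-t_i)^{d_i-c_i-1}}{\Gamma(d_i-c_i)}\,{\rm d}t_i.
\end{gather*}
The three series in \eqref{eq:Gauss2} have positive terms, so they may be integrated termwise with respect to $\mu$. The two on the right become the finite numbers $\Phi(0)$ and $\Phi(x)$. On the left,
\begin{gather*}
\int z^x(1-z)^n\,{\rm d}\mu=\sum_{j=0}^n(-1)^j\binom nj f(x+j)
=f(x)\,{}_pF_{p-1}\!\left(\begin{matrix}-n,x+\cb\\ x+\d\end{matrix}\right),
\end{gather*}
so the left-hand side becomes $\kappa f(x)S_k$. This is \eqref{eq:average}.
\end{proof}

To pass to complex parameters we need a bound for the polynomials in \eqref{eq:Sk}.

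\begin{Lemma}\label{lm:bound}
Let $\sigma\in\R\setminus\Z$. Then
\begin{gather*}
{}_pF_{p-1}\!\left(\begin{matrix}-n,\cb\\ \d\end{matrix}\right)
=\sum_{j=0}^n(-1)^j\binom nj\frac{(\cb)_j}{(\d)_j}=O(n^{-\sigma}),\qquad n\to\infty,
\end{gather*}
uniformly on compact sets of $\cb,\d\in\C^{p-1}$ with $\Re(\cb)>\sigma$ and all $d_i\notin\{0,-1,-2,\dots\}$.
\end{Lemma}

\begin{proof}
The finitely many terms with $j<-\sigma$, if any, are $O(n^j)=O(n^{-\sigma})$. For the other terms $(\cb)_j/(\d)_j=g(j)$, where
\begin{gather*}
g(t)=\frac{\Gamma(\d)\Gamma(\cb+t)}{\Gamma(\cb)\Gamma(\d+t)}
\end{gather*}
is holomorphic in $\Re(t)\ge-\sigma$. By \eqref{eq:Stirling} there is an integer $M>|\sigma|$ such that $g(t)=O\big((1+|t|)^{M-2}\big)$ in this half-plane, uniformly on the given compact set. For $n\ge M$, closing the contour to the right shows that
\begin{gather*}
\sum_{\substack{0\le j\le n\\ j>-\sigma}}(-1)^j\binom nj g(j)
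=\frac{n!}{2\pi{\rm i}}\int_{-\sigma-{\rm i}\infty}^{-\sigma+{\rm i}\infty}\frac{g(t)\,{\rm d}t}{(-t)_{n+1}}.
\end{gather*}
On the line of integration $|(-t)_{n+1}|\ge|(-t)_M|\,(M+\sigma)_{n+1-M}$ and $g(t)/(-t)_M=O\big((1+|t|)^{-2}\big)$. The right-hand side is therefore $O(n!/\Gamma(n+1+\sigma))=O(n^{-\sigma})$.
\end{proof}

\section{Continuation formula for ${}_{p+1}F_p(1)$ revisited}\label{s4}

The three lemmas now give the theorem of \cite{CKP}. Denote
\begin{gather*}
\Omega=\big\{(\a,\b)\in\C^{p+1}\times\C^p\colon\ \Re\big(\a_{[1,2]}\big)>0,\ \ b_i-b_j\notin\Z\ \text{for}\ i\ne j\big\}.
\end{gather*}

\begin{Theorem}[\c{C}etinkaya, Karp, Prilepkina]\label{th:main}
The series $S_1,\dots,S_p$ converge absolutely and locally uniformly in $\Omega$. The right-hand side of \eqref{eq:main} is holomorphic in $\Omega\cap\{\nu\notin\Z\}$ and equals the left-hand side whenever $\Re(\nu)>0$. Thus \eqref{eq:main} holds throughout $\Omega\cap\{\nu\notin\Z\}$ in the sense of analytic continuation.
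\end{Theorem}

\begin{proof}
If $p=1$, only the term $n=0$ of \eqref{eq:Sk} survives, $S_1=1/\Gamma(1-\nu)$, and \eqref{eq:main} is Gauss's evaluation of ${}_2F_1(1)$. Let $p\ge2$.

Fix $k$ and a point of $\Omega$, and choose $\sigma\notin\Z$ with
\begin{gather*}
\Re(1-b_k)<\sigma<\Re\big(1-b_k+\a_{[1,2]}\big).
\end{gather*}
By \eqref{eq:Stirling}, $w_{k,n}=O\big(n^{-\Re(b_k)}\big)$. By Lemma~\ref{lm:bound}, the $n$th term of $S_k$ is then $O\big(n^{-\Re(b_k)-\sigma}\big)$, uniformly near the chosen point. Since $\Re(b_k)+\sigma>1$, this proves convergence and holomorphy.

Under conditions \eqref{eq:range}, substitute \eqref{eq:average} into \eqref{eq:period} and use the reflection formula to get
\begin{gather*}
\sin(\pi\nu)\,\frac{\Phi(0)}{\Gamma(a_1)\Gamma(a_2)}
=\pi\sum_{k=1}^p\frac{\Gamma\big(b_k-\b_{[k]}\big)}{\Gamma(b_k-\a)}\,S_k.
\end{gather*}
This is \eqref{eq:main} multiplied by $\sin(\pi\nu)$. After this multiplication both sides of \eqref{eq:main} are holomorphic in $\Omega\cap\{\Re(\nu)>0\}$. That set is connected, being a convex open set with a locally finite family of complex hyperplanes removed. It contains the nonempty open subset \eqref{eq:range} of $\R^{2p+1}$, so the two sides agree on all of it by the identity theorem.
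\end{proof}

\begin{Remark}
The restrictions $\nu\notin\Z$ and $b_i-b_j\notin\Z$ are implicit in \cite{CKP}, since otherwise some factor on the right-hand side of \eqref{eq:main} is infinite. At such points with $\Re(\nu)>0$ and $\Re\big(\a_{[1,2]}\big)>0$ the formula holds as a limit, by continuity of the left-hand side.
\end{Remark}

\begin{Example}
For $p=2$ the Chu--Vandermonde sum turns \eqref{eq:Sk} into
\begin{gather*}
S_1=\frac{1}{\Gamma(1-b_1+a_1+a_2)}\,
{}_3F_2\!\left(\begin{matrix}1-b_1+a_1,1-b_1+a_2,b_2-a_3\\ 1-b_1+a_1+a_2,1-b_1+b_2\end{matrix}\right),
\end{gather*}
and \eqref{eq:main} becomes a three-term Thomae relation, as noted in \cite{CKP}. This series has parametric excess $a_3$, so the condition $\Re\big(\a_{[1,2]}\big)>0$ cannot be relaxed in general.
\end{Example}

\begin{Remark}
What is new here is the route to \eqref{eq:main}, not the intermediate identities. Formula \eqref{eq:period} is the value at $z=1$ of N{\o}rlund's connection formula \cite[(5.40)]{Norlund}, see \cite[Theorem~2.1]{KP}. It also follows from the multi-term relation \cite[(5.3)]{CKP}, derived there from Meijer's $G$ function, together with Hermite's sine identity discussed in \cite{KP}. The single integration of $E$ replaces both. Regarding a bilateral hypergeometric sum as a periodic function of a shift is a known device, see Zudilin \cite[Section~3]{Zudilin} and, for $q$-series, Ito and Sanada \cite{IS}. Residue proofs of multi-term relations are classical \cite[Section~4.8]{Slater}; a recent one for bilateral $q$-series is due to Mimachi \cite{Mimachi}.

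Formula \eqref{eq:average} is the constant term in N{\o}rlund's expansion \cite[(5.35)]{Norlund}. The idea of ascending from the Gauss case by integration is also his, with a singular solution of lower order as the kernel, see \cite[Section~4]{Scheidegger}. In the range \eqref{eq:range} plain beta weights suffice, and positivity justifies every interchange. Finally, the integral in Lemma~\ref{lm:bound} is the standard N{\o}rlund--Rice representation of a finite difference \cite{FS}.
\end{Remark}

\end{document}
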